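# Optimal bounds on the superfluid fraction of a dipolar supersolid from its scissors motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rotational superfluid fraction of a dipolar supersolid has been inferred from its scissors oscillation with the help of a simulated cloud shape. That inference has been questioned, because several modes can contribute and because isolated droplets also have a reduced moment of inertia. Here we address these problems with inequalities that hold in the full many-body theory. If no scissors mode lies below $\omega_0$, a record of duration $\tau$ fixes the normal fraction within a relative error $1/\cosh(\omega_0\tau)$, and no analysis valid for all such spectra can do better. The lowest frequency alone gives an optimal lower bound on the superfluid fraction. If the frequency published for dysprosium is the lowest one, this bound is $0.75\pm0.04$, with no simulated input. Finally, we derive a sharp two-dimensional analogue of Leggett's inequality, which separates the flow between droplets from the flow inside them.

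---

A superfluid does not follow the slow rotation of its container. Leggett showed that a density modulation restores part of the missing moment of inertia, and that what remains missing defines the superfluid fraction of a supersolid [1,2]. His argument concerns a thin ring. The supersolids realized with magnetic atoms [3] are instead short arrays of droplets in a harmonic trap.

In a trap, the inertia is probed by the scissors mode, the angular oscillation that follows a small turn of the potential [4–6]. Tanzi *et al.* measured its frequency in a dysprosium supersolid and deduced a superfluid fraction $f_s=0.88\pm0.14$ [7]. They used a one-frequency formula for the inertia and a numerically computed deformation of the cloud. They also pointed out that relating the result to Leggett's mechanism requires a two-dimensional version of his formula.

Norcia *et al.* later showed that weak, slow modes can make the dominant frequency insensitive to superfluidity [8]. They also argued that a rotating chain may probe the halo around the droplets more than the links between them. Roccuzzo, Recati and Stringari included all modes through a Fourier analysis of the signal [9]. That method needs long records [9,10] and has no error bound. Applied to a simulated sudden turn, it gave 0.74 times the classical inertia, against a true value of 0.66. The translational superfluid fraction has since been measured through the Josephson effect [11] and, in optical lattices, through sound [12,13]. Leggett's bounds have also been studied for bulk two-dimensional lattices [14,15]. These works do not determine what a scissors experiment can prove.

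Here we answer that question with three optimal inequalities. The first uses a finite time record, the second a single frequency, and the third connects the inertia to the links between droplets. Proofs are in the Supplementary material. All experimental numbers come from Ref. [7].

We consider $N$ atoms of mass $m$ in equilibrium, at any temperature, in a harmonic trap with $\Delta=\omega_y^2-\omega_x^2>0$. The interaction depends only on the positions and is invariant under rotations about $z$, as it is for dipoles oriented along $z$. As in Ref. [7], we define

$$f_s=\frac{1-I/I_c}{1-\beta^2},\qquad \beta=\frac{\langle x^2-y^2\rangle}{\langle x^2+y^2\rangle},\tag{1}$$

where $I$ is the moment of inertia and $I_c=mN\langle x^2+y^2\rangle$ is its classical value.

After a small sudden turn of the trap, the angle $\theta=\langle xy\rangle/\langle x^2-y^2\rangle$ between cloud and trap evolves as $\theta(0)C(t)$. Linear response gives a probability distribution $w$ of scissors frequencies such that

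$$C(t)=\int\cos\omega t\,dw,\qquad \omega_{irr}^2\equiv\frac{\Delta}{\beta}=\int\omega^2dw,\qquad B\equiv\frac{I}{\beta I_c}=\Delta\int\frac{dw}{\omega^2}.\tag{2}$$

These sum rules are known [5,9]. They show that the signal contains the deformation, $\beta=-\Delta/\ddot C(0)$, and together with Eq. (1) they give

$$1-f_s=\frac{\beta^2}{1-\beta^2}\int\left(\frac{\omega_{irr}}{\omega}-\frac{\omega}{\omega_{irr}}\right)^2dw .\tag{3}$$

In particular, a strictly monochromatic signal implies $f_s=1$ [9]. Any normal fraction comes from a spread of frequencies, which a short record cannot resolve.

Our first result is that the frequencies need not be resolved. From the record on $0\le t\le\tau$, form $A(t)=\int_0^t(t-t')C(t')\,dt'$ and

$$K(t)=\frac{\beta^2}{1-\beta^2}\left[\omega_{irr}^2A(t)+2C(t)-1+\frac{\ddot C(t)}{\omega_{irr}^2}\right].\tag{4}$$

Choose a frequency $\omega_0>0$ and compute the average $F=\int_0^\tau K(t)p(t)\,dt$ with the weight

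$$p(t)=\kappa\left[\delta(t-\tau)+\omega_0\tau\,\frac{\mathcal I_1\big(\omega_0\sqrt{\tau^2-t^2}\big)}{\sqrt{\tau^2-t^2}}\right],\qquad \kappa=\frac{1}{\cosh\omega_0\tau}.\tag{5}$$

Here $\mathcal I_1$ is a modified Bessel function, and the delta function counts with full weight. This is the continuous Dolph–Chebyshev window of antenna theory [16]. For every spectrum,

$$\boxed{\ \frac{F}{1+\kappa}\;\le\;1-f_s\;\le\;\frac{F}{1-\kappa}+f_<\ }\tag{6}$$

where $f_<$ is the contribution to Eq. (3) of frequencies below $\omega_0$.

The left inequality needs no knowledge of the spectrum, so it can certify that $f_s<1$. If no mode lies below $\omega_0$, then $F$ equals the normal fraction within a relative error $\kappa$, however many modes are present. The error is 8.6% after half a period $\pi/\omega_0$ and 0.37% after a full period. By comparison, one full period of the slowest relevant mode is the minimum assumed in the Fourier analysis of Ref. [9].

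This accuracy is the best possible. For every trap and deformation with $\omega_{irr}>\omega_0$, we construct two spectra above $\omega_0$ whose signals coincide exactly up to time $\tau$. Their normal fractions have a ratio arbitrarily close to $(1+\kappa)/(1-\kappa)$. Hence no procedure, linear or nonlinear, has a worst-case relative error below $\kappa$. The term $f_<$ is also unavoidable, because a sufficiently slow mode can bring $f_s$ close to zero with an arbitrarily small change of the signal. These optimality statements concern the class of positive spectra obeying Eq. (2). A specific microscopic model may restrict the spectrum further.

The inertia can be obtained without differentiating the data. With no mode below $\omega_0$, the same window gives

$$\frac{B_\tau}{1+\kappa}\le B\le\frac{B_\tau}{1-\kappa},\qquad B_\tau=\Delta\int_0^\tau A(t)p(t)\,dt.\tag{7}$$

An error of at most $\delta C$ in the record changes $B_\tau$ by at most $\delta C\,\tau\Delta/(2\omega_0)$. Amplification of this kind is intrinsic, since a weight $\delta C$ at $\omega_0$ contributes $\delta C\,\Delta/\omega_0^2$ to $B$.

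Our second result removes the deformation altogether. For any number $b$ with $B\le b\le1$,

$$\boxed{\ f_s\ge\frac{1+\sqrt{1-b^2}}{2}\ }\tag{8}$$

One choice of $b$ is the upper limit in Eq. (7). Another, which requires no measurement of amplitudes, is $b=\Delta/\omega_{sc}^2$, where $\omega_{sc}$ is the lowest scissors frequency. Thus a gas whose scissors modes all lie above $\sqrt{\omega_y^2-\omega_x^2}$ is more than half superfluid. For a given lowest frequency Eq. (8) is optimal, even when that mode carries almost the whole signal.

We now apply Eq. (8) to the published data. The analysis of Ref. [7] sets $B=\Delta/\omega_{sc}^2$ and takes $\beta$ from a simulation. We need only $B\le\Delta/\omega_{sc}^2$, which holds if the observed mode is the lowest. Simulations support this inequality for that linear chain [6,8,9], although the data alone do not prove it and it fails for two-dimensional arrays [8,9].

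At the interaction parameter $\epsilon_{dd}=1.45$, the measured frequency is $\omega_{sc}=(0.83\pm0.02)\sqrt{\omega_x^2+\omega_y^2}$, with $\omega_y=2\omega_x$. This gives $b=0.87\pm0.04$ and

$$f_s\ge0.75\pm0.04 .$$

The evidence for a large superfluid fraction therefore does not depend on the calculated density distribution.

It remains to ask how much of $f_s$ is due to flow between droplets. Let $n$ be the density normalized to one, and define

$$\rho(x)=\int n\,dy\,dz,\qquad \mu(x)=\int y^2n\,dy\,dz,\qquad \sigma^2=\langle y^2\rangle .$$

Choose any sites $x_1<x_2<\dots$, for instance the density maxima, with spacings $d_k=x_{k+1}-x_k$, and set

$$\ell=\frac1{\sigma^2}\sum_k\frac{d_k^2}{R_k},\qquad R_k=\int_{x_k}^{x_{k+1}}\frac{dx}{\mu(x)}.\tag{9}$$

This is Leggett's fraction, evaluated with the density weighted by $y^2$. Let $g(x)$ be the continuous staircase with $g(x_k)=x_k$, with slope $d_k/(R_k\mu)$ on the $k$th link, and constant beyond the outermost sites. The length $s=\langle(x-g)^2\rangle^{1/2}$ reduces to the rms length of the droplets when they are well separated and centered on the sites. Our third result is

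$$\boxed{\ \frac{1+\beta}{2}\,f_s\;\le\;\ell+\frac{(1-\ell)\,s^2}{s^2+(1-\ell)\,\sigma^2}\ }\tag{10}$$

It holds for any density profile, interaction strength and temperature, and it makes no assumption on the spectrum.

The first term describes flow through the links and the second describes circulation within the droplets. For $s\ll\sigma$, Eq. (10) takes Leggett's form, as expected for short-period lattices [13]. For isolated round droplets, $\ell=0$ and $s=\sigma$, it gives $f_s\le1/(1+\beta)$, the droplet estimate of Ref. [7]. The two separate estimates in that work are thus limits of one inequality. The weight $y^2$ shows that links far from the axis count most, which gives a quantitative form to the halo argument of Ref. [8].

Equation (10) is sharp for every $0<\ell<1$ and every $s/\sigma>0$. It is attained by long chains with a Gaussian cross section whose logarithmic density follows the motion of a Toda oscillator [17]. Solving it for $\ell$, with $\xi=1-(1+\beta)f_s/2$, we find

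$$\ell\ge1-\frac{\xi}{2}-\sqrt{\frac{\xi^2}{4}+\xi\,\frac{s^2}{\sigma^2}} .\tag{11}$$

A rotation measurement and an upper limit on $s/\sigma$ therefore bound the strength of the links from below.

For disconnected droplets there is a simpler test. Let $s^2$ now be the variance of $x$ within a droplet, averaged over the atoms, and let $\eta=s^2/\langle x^2\rangle$. For any number, shape and arrangement of droplets,

$$\frac{\Delta}{\omega_{sc}^2}\ge B\ge1-\frac{2\eta}{\big(\sqrt2+\sqrt{1-\eta}\big)^2}.\tag{12}$$

In Ref. [7] the two central droplets are $4.5\,\mu$m apart, and their estimated radius is $0.5\,\mu$m. Allowing any $s\le0.75\,\mu$m, Eq. (12) limits the lowest frequency of a disconnected array to $0.789\sqrt{\omega_x^2+\omega_y^2}$. The measurement at $\epsilon_{dd}=1.45$ lies two standard deviations above this limit. Reference [7] reached a similar significance by assuming round droplets and using the simulated $\beta$. Neither input is needed here.

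We have determined how accurately a scissors record of given duration fixes the superfluid fraction, and how that fraction constrains the links of a supersolid. Equations (6) and (7) apply equally to two-dimensional arrays, where the one-frequency analysis fails. Two limitations remain. A lower bound on $f_s$ from the signal always needs some information on slow modes. Moreover, $\ell>0$ establishes a density link, which beyond mean-field theory does not by itself imply long-range phase coherence.

## Supplementary material

### A. Scissors signal and sum rules

We rederive Eq. (2) [5,9] to fix the assumptions. Let $L$ be the angular momentum along $z$ and $Q=\sum_ix_iy_i$. Only the trap exerts a torque, so $\dot L=-m\Delta Q$.

For each pair of eigenstates with $\hbar\omega=E_b-E_a>0$ and equilibrium populations $p_a\ge p_b$, define

$$I_{ab}=\frac{2(p_a-p_b)|L_{ab}|^2}{\hbar\omega}\ge0 .$$

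Perturbation theory in $-\Omega L$ gives $I=\sum I_{ab}$. We assume that $L$ has no matrix elements within an occupied level. By time reversal this is automatic for nondegenerate levels, including the bosonic ground state. Otherwise $I$ has an extra positive zero-frequency term, which must be counted in $f_<$.

The double commutators of $L$ and $Q$ involve only the trap and the kinetic energy, respectively. Using $\omega|L_{ab}|=m\Delta|Q_{ab}|$, they give

$$\sum I_{ab}\,\omega^2=\frac{\langle[L,[H,L]]\rangle}{\hbar^2}=\Delta\beta I_c,\qquad \sum I_{ab}\,\omega^4=\frac{m^2\Delta^2\langle[Q,[H,Q]]\rangle}{\hbar^2}=\Delta^2I_c .$$

The second sum is positive, so the first is too, and $0<\beta<1$. Let $w$ give each transition the weight $I_{ab}\omega^2/(\Delta\beta I_c)$. Then $w$ is normalized and has the two moments in Eq. (2).

For an equilibrium state rotated by a small angle $\theta_0$,

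$$\langle Q(t)\rangle=\frac{i\theta_0}{\hbar}\langle[L,Q(t)]\rangle=\frac{\theta_0}{m\Delta}\sum I_{ab}\,\omega^2\cos\omega t .$$

Dividing by $N\langle x^2-y^2\rangle=\beta I_c/m$ gives the expression for $C(t)$. Finally, the integral in Eq. (3) equals $B/\beta-1$, and Eq. (1) reads $f_s=(1-\beta B)/(1-\beta^2)$. This proves Eq. (3).

### B. Finite-time analysis

Write Eq. (3) as $1-f_s=\int d\nu$, where $\nu$ is a positive measure. From Eq. (2),

$$A(t)=\int\frac{1-\cos\omega t}{\omega^2}\,dw,\qquad \int\omega^2(1-\cos\omega t)\,dw=\omega_{irr}^2+\ddot C(t).$$

Expanding the square in Eq. (3) then shows that $K(t)=\int(1-\cos\omega t)\,d\nu$.

We use the tabulated integral [18]

$$\int_0^\tau J_0\big(a\sqrt{\tau^2-t^2}\big)\cos\omega t\,dt=\frac{\sin\big(\tau\sqrt{\omega^2+a^2}\big)}{\sqrt{\omega^2+a^2}},\tag{S1}$$

both sides of which are entire in $a$. Setting $a=i\omega_0$ and differentiating with respect to $\tau$ gives

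$$P(\omega)\equiv\int_0^\tau p(t)\cos\omega t\,dt=\kappa\cos\Big(\tau\sqrt{\omega^2-\omega_0^2}\Big).$$

Since $P(0)=1$, the positive weight $p$ is normalized. Therefore

$$F=\int(1-P)\,d\nu,\qquad B_\tau=\Delta\int\frac{1-P}{\omega^2}\,dw .$$

For $\omega\ge\omega_0$ we have $|P|\le\kappa$. For $\omega<\omega_0$ the cosine becomes a hyperbolic cosine, and $\kappa<P\le1$. It follows that

$$(1-\kappa)(1-f_s-f_<)\le F\le(1+\kappa)(1-f_s),$$

which is Eq. (6). The same estimates give Eq. (7).

An error bounded by $\delta C$ changes $A(t)$ by at most $\delta C\,t^2/2$. The noise bound follows from $\int t^2p\,dt=-P''(0)=\tau\tanh(\omega_0\tau)/\omega_0$.

### C. Spectra with identical records

Fix $\Delta$ and $\beta$ with $\omega_{irr}>\omega_0$. Choose $\tau'>\tau$ and $\omega_1>\omega_0$, and for every integer $j$ set

$$k_j=j\pi/\tau',\qquad z_j=\omega_1^2+k_j^2 .$$

Let $\chi\ge0$ be a Schwartz function with $\chi(0)=1$ and Fourier transform supported in $[-1,1]$. The square of the transform of a suitable smooth even bump is an example. Put $\chi_j=\chi(\varepsilon k_j)$, with $0<\varepsilon<\tau'-\tau$.

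By Eq. (S1), the function

$$G_t(k)=\frac{\sin\big(t\sqrt{\omega_1^2+k^2}\big)}{\sqrt{\omega_1^2+k^2}}$$

has a Fourier transform in $k$ supported in $[-t,t]$. For $0\le t\le\tau$, the transform of $\chi(\varepsilon k)G_t(k)$ therefore vanishes at all odd multiples of $\tau'$. Poisson summation gives $\sum_j(-1)^j\chi_jG_t(k_j)=0$, that is,

$$\sum_{j\ \rm even}\chi_jG_t(k_j)=\sum_{j\ \rm odd}\chi_jG_t(k_j)\equiv\Gamma(t),\qquad 0\le t\le\tau .\tag{S2}$$

We now define two symmetric matrices $M_\pm$. Each has a distinguished index $*$, together with the even ($+$) or odd ($-$) integers. The nonzero entries are

$$M_{**}=\omega_{irr}^2,\qquad M_{jj}=z_j,\qquad M_{*j}=M_{j*}=\sqrt{\lambda\chi_j}.$$

The off-diagonal part has norm $(\lambda\sum_j\chi_j)^{1/2}$, so $M_\pm\ge\omega_0^2$ for small $\lambda>0$. Let $w_\pm$ be the spectral distribution of $\sqrt{M_\pm}$ in the basis vector $e_*$. Both distributions are normalized, lie above $\omega_0$, and have second moment $\omega_{irr}^2$.

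The signal $C_\pm(t)$ is the $*$ component of the solution of $\ddot v=-M_\pm v$ with $v(0)=e_*$ and $\dot v(0)=0$. The other components are $v_j(t)=-\sqrt{\lambda\chi_j}\int_0^tG_{t-t'}(k_j)C_\pm(t')\,dt'$. Eliminating them and using Eq. (S2), we obtain for $t\le\tau$

$$\ddot C_\pm+\omega_{irr}^2C_\pm=\lambda\int_0^t\Gamma(t-t')C_\pm(t')\,dt' .$$

This Volterra equation has a unique solution with $C(0)=1$ and $\dot C(0)=0$. The two records are thus identical.

Block inversion gives

$$\omega_{irr}^2\,(M_\pm^{-1})_{**}=\frac1{1-a_\pm},\qquad a_\pm=\frac{\lambda}{\omega_{irr}^2}\sum_{j\ \rm even/odd}\frac{\chi_j}{z_j}.$$

The normal fractions are then $f_\pm=\beta^2a_\pm/[(1-\beta^2)(1-a_\pm)]$, which lie between 0 and 1 for small $\lambda$. Taking $\lambda\to0$ and then $\varepsilon\to0$,

$$\frac{f_+}{f_-}\to\frac{\sum_{\rm even}z_j^{-1}}{\sum_{\rm odd}z_j^{-1}}=\frac{\coth(\omega_1\tau'/2)}{\tanh(\omega_1\tau'/2)} .$$

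As $\omega_1\to\omega_0$ and $\tau'\to\tau$, this tends to $\coth^2(\omega_0\tau/2)=(1+\kappa)/(1-\kappa)$.

Any estimator returns the same value for both spectra. For one of them its relative error is at least $(f_+-f_-)/(f_++f_-)$, which tends to $\kappa$. Other small motions of the trap angle cannot help if the experiment starts from equilibrium at rest and lasts a total time $\tau$. Their linear response is a convolution involving only $C$ on $[0,\tau]$.

To see that $f_<$ is needed, replace any $w$ by $(1-c\omega_2^2)\,w+c\omega_2^2\,\delta_{\omega_2}$, with $c>0$, and let $\omega_2\to0$. The signal changes by at most $2c\omega_2^2$ at all times, and $\beta$ tends to its original value. However, $B$ tends to $B+c\Delta$, which can take any value up to $1/\beta$, where $f_s=0$.

### D. Bound from a single frequency

Let $f_*=(1+\sqrt{1-b^2})/2$, so that $b=2\sqrt{f_*(1-f_*)}$. If $B\le b$, then

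$$(1-\beta^2)(f_s-f_*)\ge1-\beta b-f_*(1-\beta^2)=\Big(\beta\sqrt{f_*}-\sqrt{1-f_*}\Big)^2\ge0 ,$$

which proves Eq. (8). If no weight lies below $\omega_{sc}$, Eq. (2) gives $B\le\Delta/\omega_{sc}^2$.

For optimality, let $b=\Delta/\omega_{sc}^2<1$ and take $\beta=b/(2f_*)<b$, where the square vanishes. Place weight $1-\lambda$ at $\omega_{sc}$ and weight $\lambda$ at the higher frequency that makes the second moment equal to $\Delta/\beta$. As $\lambda\to0$, we have $B\to b$ and $f_s\to f_*$.

### E. Two-dimensional Leggett bound

We use Leggett's variational method [1,2], with a phase that depends on both coordinates [19]. Let $\mathbf V=(-y,x,0)$, and apply the unitary operator $\exp[im\Omega\sum_iS(\mathbf r_i)/\hbar]$ to the equilibrium state. The entropy and potential energy are unchanged, and the original state carries no current. The free energy in the rotating frame therefore satisfies

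$$\mathcal F(\Omega)\le\mathcal F(0)+\tfrac12mN\Omega^2\big\langle|\nabla S|^2-2\mathbf V\cdot\nabla S\big\rangle .$$

We have $\mathcal F(\Omega)=\mathcal F(0)-I\Omega^2/2+o(\Omega^2)$, and Eq. (1) gives $I_c-I=2mN\sigma^2(1+\beta)f_s$. Hence

$$\tilde f\equiv\frac{1+\beta}{2}f_s\le\frac{\langle|\nabla S-\mathbf V|^2\rangle}{4\sigma^2}.\tag{S3}$$

This holds for any confining potential.

Take $S=y\,[2h(x)-x]$. Then $\nabla S-\mathbf V=2(yh',\,h-x,\,0)$, and

$$\sigma^2\tilde f\le\int\big[\mu h'^2+\rho\,(h-x)^2\big]dx .$$

The staircase satisfies $\int\mu g'\,dx=\int\mu g'^2dx=\sum_kd_k^2/R_k=\sigma^2\ell$. The Cauchy–Schwarz inequality on each link gives $\ell\le1$. With $h=(1-\zeta)x+\zeta g$ we find

$$\sigma^2\tilde f\le\sigma^2\ell+\sigma^2(1-\ell)(1-\zeta)^2+s^2\zeta^2 .$$

The minimum, at $\zeta=(1-\ell)\sigma^2/[s^2+(1-\ell)\sigma^2]$, gives Eq. (10). That inequality can be written as $(1-\ell)^2\le\xi\,(1-\ell+s^2/\sigma^2)$, whose solution is Eq. (11).

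Suppose now that the droplets are separated by empty regions, and let $X_k$ be the mean of $x$ in droplet $k$. We take $h=(1-\zeta)x+\zeta X_k$ on that droplet and interpolate $S$ where the density vanishes. The same minimization gives $\tilde f\le s^2/(s^2+\sigma^2)$. With $r=\sigma^2/\langle x^2\rangle<1$,

$$1-B=\frac{2r(2\tilde f-1)}{1-r}\le\frac{2r(\eta-r)}{(\eta+r)(1-r)} .$$

Let $D=2\eta/(\sqrt2+\sqrt{1-\eta})^2\le1$. The last expression is at most $D$ provided that

$$(2-D)r^2+[D(1-\eta)-2\eta]\,r+D\eta\ge0 .$$

The discriminant is $D^2(1+\eta)^2-4\eta(3-\eta)D+4\eta^2$, which vanishes for this $D$. The quadratic is therefore nonnegative, and Eq. (12) follows.

### F. Density profiles that attain the bound

For an ideal Bose gas in its ground state, minimizing Eq. (S3) over $S$ gives equality, because the first-order change of the condensate orbital is a pure phase. The densities used below are ground-state densities in the potential $\hbar^2\nabla^2\sqrt n/(2m\sqrt n)$. We omit a factor depending only on $z$.

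For a decaying function $\psi$, the current $\mathbf J=(-\partial_y\psi,\partial_x\psi)$ satisfies $\int\mathbf J\cdot(\nabla S-\mathbf V)=2\int\psi$ for every $S$. The Cauchy–Schwarz inequality then gives, for these states,

$$\sigma^2\tilde f\ge\frac{\big(\int\psi\big)^2}{\int|\nabla\psi|^2/n}.\tag{S4}$$

Let $q(x)$ solve the Toda equation

$$s_0^2\,q''=e^{-q}-1 .$$

The quantity $E=s_0^2q'^2/2+q+e^{-q}$ is conserved, and every solution with $E>1$ is periodic. Denoting period averages by a bar, the equation implies $\overline{e^{-q}}=1$. The profile $\rho_0=\ell e^q$, with $\ell=1/\overline{e^q}$, thus has mean 1 and harmonic mean $\ell$.

Place the sites at its maxima. Then $g'=e^{-q}$, and $u=x-g=-s_0^2q'$. Integration by parts gives

$$s^2=\overline{\rho_0u^2}=-s_0^2\,\overline{\rho_0'u}=s_0^2\,\overline{\rho_0u'}=s_0^2(1-\ell).$$

The optimal parameter of Sec. E is therefore $\zeta=\sigma^2/(\sigma^2+s_0^2)$. The right-hand side of Eq. (10) equals $f_0=1-\zeta+\zeta\ell$.

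Let $\gamma(y)$ be the normalized Gaussian of variance $\sigma^2$, and set

$$\psi_0=\sigma^2\rho_0h'\gamma=\sigma^2[(1-\zeta)\rho_0+\zeta\ell]\,\gamma .$$

Using $\rho_0'=-\rho_0u/s_0^2$ and $h-x=-\zeta u$, we obtain

$$(-\partial_y\psi_0,\ \partial_x\psi_0)=\rho_0\gamma\,(yh',\ h-x).$$

After integration over $y$, both $\psi_0$ and $|\nabla\psi_0|^2/(\rho_0\gamma)$ have the period average $\sigma^2f_0$.

Now multiply $\rho_0\gamma$ and $\psi_0$ by the same Gaussian envelope in $x$, of width $\Lambda$, and normalize to obtain $n$ and $\psi$. As $\Lambda\to\infty$, the terms containing the derivative of the envelope vanish, and $\ell$ and $s$ tend to their periodic values. The lower bound (S4) tends to $f_0$, and so does the upper bound (10).

It remains to show that all parameters occur. The fraction $\ell$ is continuous in $E$, does not depend on $s_0$, and tends to 1 as $E\to1$. Multiplying the Toda equation by $q$ and averaging gives $s_0^2\,\overline{q'^2}=\bar q-\overline{qe^{-q}}$, so that

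$$E\le\tfrac32\bar q+1+\tfrac12|q_{\min}| .$$

Since $|q_{\min}|=O(\ln E)$, the mean $\bar q$ diverges with $E$, and Jensen's inequality gives $\ell\le e^{-\bar q}\to0$. Every $\ell$ in $(0,1)$ is thus reached, and $s_0$ sets $s/\sigma$ freely.

### G. Published data points in the supersolid regime

For $\omega_y=2\omega_x$ we have $\Delta=0.6\,(\omega_x^2+\omega_y^2)$. Table I applies Eq. (8) to the frequencies of Ref. [7], with errors propagated linearly.

| $\epsilon_{dd}$ | $\omega_{sc}/\sqrt{\omega_x^2+\omega_y^2}$ [7] | $f_s$ with simulated $\beta$ [7] | $b$ | Lower bound on $f_s$ |
|---|---|---|---|---|
| 1.45 | $0.83\pm0.02$ | $0.88\pm0.14$ | $0.87\pm0.04$ | $0.75\pm0.04$ |
| 1.50 | $0.78\pm0.03$ | $0.4\pm0.7$ | $0.99\pm0.08$ | inconclusive |

*Table I. Bounds obtained if the observed scissors mode is the lowest one.*

At $\epsilon_{dd}=1.45$ the frequency exceeds the threshold $\sqrt{0.6}=0.775$ by 2.8 standard deviations. Lowering it by two standard deviations still gives $f_s\ge0.63$. A 2% error in $\omega_y/\omega_x$ would shift the bound by about 0.02.

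The bound tolerates weak modes below the observed one. If a total weight $W$ lies between $\omega_0$ and $\omega_{sc}$, and none lies lower, Eq. (2) gives

$$B\le\frac{\Delta}{\omega_{sc}^2}\left[1+W\left(\frac{\omega_{sc}^2}{\omega_0^2}-1\right)\right].$$

For example, $W=0.02$ and $\omega_0=\omega_x$ leave $f_s\ge0.70$.

For the test of Eq. (12), we take the droplet centers at $|X_k|\ge d/2$, with $d=4.5\,\mu$m, as in Ref. [7]. Then $\langle x^2\rangle\ge d^2/4+s^2$, so $s\le0.75\,\mu$m implies $\eta\le0.1$. Since $D$ increases with $\eta$, we get $B\ge0.964$, which gives the frequency limit quoted in the main text.
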